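# Replacement of the dilute gas approximation for instantons of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dilute gas approximation fails when an instanton grows large by lingering in a nearly degenerate intermediate vacuum. A replacement is derived for a particle in any number of dimensions. It is proved to give the level splittings with vanishing relative error as $\hbar\to0$, uniformly in the instanton size, infinite size included. The Euclidean amplitude has the form given by a linear combination of three atomic orbitals. The squared hopping amplitude is the ordinary one-instanton result, multiplied by the height of the intermediate vacuum and by a universal Gamma-function factor. This answers a question of Park et al. In their sextic model the dilute gas splitting is correct if and only if the height of the false vacuum is large compared with the zero-point energy.

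---

Tunneling between equivalent vacua is usually computed by expanding to second order around one instanton and summing a dilute gas of its copies [1, 2]. For a fixed double well the outcome is firmly established in any dimension [3, 4], and Shapiro has recently proved that the number of instantons is Poisson distributed [5]. For the quartic well, Dersy and Schwartz have gone beyond the gas by using exact saddles [6]. In these works the instanton has a fixed size.

Much less is known when the size can be arbitrarily large, as it can in QCD [7]. Park et al. [8] proposed to test this situation with the potential

$$V(\phi)=\alpha(\phi^2+\gamma)(\phi^2-\beta^2)^2, \tag{1}$$

whose instanton grows without bound as $\gamma\to0$. They found that the dilute gas amplitude has no limit at $\gamma=0$ and disagrees with the linear combination of atomic orbitals (LCAO). They asked for a method that replaces the gas and explains the LCAO result whatever the instanton size.

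Several parts of this problem are understood. The point $\gamma=0$ of (1) is studied in Refs. [9, 10]. The idea of integrating exactly over the separation of two kinks, which produces a Gamma function, is due to Bogomolny and Zinn-Justin [11]. It is known from the study of bions that a Gaussian treatment of this integral amounts to Stirling's approximation [12]. In one dimension one can also use parabolic cylinder functions [13] or exact WKB [14], but these methods do not apply to nonseparable potentials. In higher dimension, Helffer and Sjöstrand treated resonant wells [4] and tunneling through a classically degenerate non-resonant well [15]. Their method of integrating over the time spent near the critical point was developed further in Ref. [16], and we use it too. Ansari, Trenins and Richardson have given a uniform instanton theory for a different quantity, the nonadiabatic rate through a bridge state [17].

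In this paper we prove one formula for the whole passage from instantons of fixed size, through the resonance, to infinite size. It holds in any dimension, without separability or analyticity, and it needs no input beyond the usual one-instanton calculation and the data of the isolated wells. The limiting regimes taken one at a time belong to the works above. To our knowledge, the uniform multidimensional formula and its proof are new.

Let us first recall what has to be explained. Take two outer orbitals of energy $E_o$, each coupled with strength $\sqrt g$ to a central orbital of energy $E_o+\delta$. The odd level is $E_o$, and the even levels are $E_\pm=E_o+\lambda_\pm$, where

$$\lambda_\pm=\tfrac12\left(\delta\pm\sqrt{\delta^2+8g}\right). \tag{2}$$

The amplitude to go from one outer orbital to the other in Euclidean time $2T$ is

$$\sum_\pm\frac{g}{2g+\lambda_\pm^2}\,e^{-2E_\pm T/\hbar}-\frac12e^{-2E_oT/\hbar}. \tag{3}$$

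The dilute gas gives instead a multiple of $\sinh(2\Delta_1T/\hbar)$. For (1), with $\omega_a=2\beta\sqrt{2\alpha(\beta^2+\gamma)}$,

$$\Delta_1=\sqrt{\frac\hbar\pi}\;\omega_a^{3/2}\,\frac{2\beta(\beta^2+\gamma)}{\gamma}\,e^{-S/\hbar}, \tag{4}$$

$$S=\int_{-\beta}^{\beta}\sqrt{2V}\,d\phi=\frac{\sqrt{2\alpha}}4\left[\beta(2\beta^2-\gamma)\sqrt{\beta^2+\gamma}+\gamma(4\beta^2+\gamma)\,\mathrm{arsinh}\frac\beta{\sqrt\gamma}\right]. \tag{5}$$

The prefactor in (4) is that of Ref. [8]. The action (5), which also appears in Ref. [18], tends to $\sqrt{2\alpha}\beta^4/2$ as $\gamma\to0$. It does not vanish like $\gamma^{1/2}$, as stated in Ref. [8], so the failure of the gas is not caused by a small action.

Now consider $H=-\frac{\hbar^2}2\nabla^2+V_\gamma(x)$ on $\mathbb R^n$. Let $P$ be an orthogonal involution, acting on functions by $(Pf)(x)=f(Px)$. Let $d$ be the distance for the line element $\sqrt{2V_0}\,|dx|$. We make three assumptions.

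(i) $V_\gamma\ge0$ is smooth in $(x,\gamma)$, is invariant under $P$, and exceeds $c|x|$ at large $|x|$, uniformly in $\gamma\geq0$. Its only zeros are $a$, $Pa\ne a$ and, for $\gamma=0$, the origin. They are nondegenerate minima. The origin remains a critical point, and its height $v=V_\gamma(0)$ has $dv/d\gamma>0$ at $\gamma=0$.

(ii) There is exactly one $d$-shortest path from $a$ to $Pa$. It has the form $\mathcal C\cup P\mathcal C$, where $\mathcal C$ joins $a$ to the origin. The Hessian of $d(a,x)+d(x,0)$ transverse to $\mathcal C$ is positive definite.

(iii) The lowest frequency at the origin is simple, and $P$ reverses its normal coordinate $x_1$. The path $\mathcal C$ arrives along this mode: in Euclidean time $\tau$, the quantity $e^{\omega_1\tau}x_1(\tau)$ has a nonzero limit.

Here $\omega_1<\omega_2\le\dots\le\omega_n$ are the eigenvalues of $\Omega=V_\gamma''(0)^{1/2}$. The potential (1) satisfies (i)–(iii). So does the nonseparable potential $V(x_1)+\frac12m(x_1)|x_\perp|^2$, if $m\ge c>0$ is smooth and even and $m(0)>2\alpha\beta^4$. In general $\mathcal C$ may be curved.

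With $\Omega_a=V_\gamma''(a)^{1/2}$, put

$$\omega=\omega_1\big|_{\gamma=0},\qquad \sigma=\frac{\mathrm{tr}\,\Omega-\mathrm{tr}\,\Omega_a}{2\omega}\bigg|_{\gamma=0},\qquad \mu=\frac v{\hbar\omega}. \tag{6}$$

We allow resonance with the central ground state, but not with its excited states. That is, for a fixed $\kappa>0$ we consider the pairs $(\gamma,\hbar)$ for which

$$\Big|\mu+\sigma+\sum_jm_j\omega_j/\omega\Big|\ge\kappa\quad\text{for all integers }m_j\ge0\text{, not all zero}, \tag{7}$$

with the frequencies taken at $\gamma=0$. This is no restriction if $\sigma>-1$. For (1), $\sigma=-1/2$.

To isolate the wells, choose smooth bumps $F\ge0$ and $F_0\ge0$ with sufficiently small supports around $a$ and $0$, positive at these points. Take $F_0$ invariant under $P$, and write $F^P(x)=F(Px)$. The single-well operators

$$H_a=H+F_0+F^P,\qquad H_c=H+F+F^P$$

have normalized positive ground states $\varphi$, $\varphi_c$, with energies $E_a$, $E_c$. The detuning is

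$$\delta=E_c-E_a=\hbar\omega(\mu+\sigma)+O(\hbar^2+\hbar\gamma). \tag{8}$$

Finally, let $\Delta_1=A(\gamma)\hbar^{1/2}e^{-S(\gamma)/\hbar}$ be the dilute gas result, that is, the leading term of half the splitting at *fixed* $\gamma>0$ [1, 4]. Here $S(\gamma)$ is the instanton action.

**Theorem.** *Assume (i)–(iii), and define*

$$g=v\,\Delta_1\,Q(\mu),\qquad Q(\mu)=\frac{\Gamma(\mu+\sigma+1)\,e^{\mu}}{\sqrt{2\pi}\;\mu^{\mu+\sigma+1/2}}. \tag{9}$$

*At $\gamma=0$, $g$ is defined by its limit, which is finite and nonzero under (7). There is $\gamma_1>0$ such that the following holds as $\hbar\to0$, uniformly over all $\gamma\in[0,\gamma_1]$ satisfying (7).*

*The operator $H$ has an odd level $E_o$ exponentially close to $E_a$, and two even levels*

$$E_\pm=E_o+\lambda_\pm\,(1+o(1)), \tag{10}$$

*with $\lambda_\pm$ given by (2), (8) and (9). In the spectral expansion of $\langle\varphi|e^{-2TH/\hbar}|P\varphi\rangle$ these three levels have the coefficients shown in (3), up to $o(1)$. The absolute values of all other coefficients have an exponentially small sum.*

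The method behind (9) makes the Gaussian approximation only at fixed instanton size. The integral over the size is then done without that approximation, and the result enters the quadratic equation $\lambda(\lambda-\delta)=2g$ instead of being exponentiated.

We begin the proof with three standard facts [3, 4, 19], whose constants are uniform for a smooth family of potentials. Write $s=d(a,0)$, $\eta=e^{-s/\hbar}$ and $G(z)=(H_c-z)^{-1}$. Let $d_a(x)$ be the distance from $a$ built from the potential of $H_a$. The letters $c,C$ denote positive constants, and $\gamma_1$ is always chosen last.

(a) *Harmonic approximation.* The levels of order $\hbar$ of $H$, $H_a$ and $H_c-v$ agree up to $o(\hbar)$ with those of the oscillators at their wells. For $E_a$ and $E_c$ the error is $O(\hbar^2)$. This gives (8).

(b) *Agmon estimates.* Given $\epsilon>0$, the following bounds hold for small $\gamma_1$, up to a factor $O(e^{\epsilon/\hbar})$. The functions $\varphi$ and $\nabla\varphi$ are bounded by $e^{-d_a(x)/\hbar}$, and $\varphi_c$ by $e^{-d(0,x)/\hbar}$. These bounds hold locally uniformly, and also in weighted $L^2$ with the distances cut off at $3s$. For compact sets $Y,Y'$ one has $\|1_YG(z)1_{Y'}\|\le e^{-d(Y,Y')/\hbar}$, provided $z=O(\hbar)$ is at distance at least $c\hbar$ from the spectrum.

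(c) *WKB form.* Near a compact part of $\mathcal C$ lying before the support of $F_0$, the function $d_a$ is smooth in $(x,\gamma)$. There $\hbar^{n/4}e^{d_a/\hbar}\varphi=b+O(\hbar)$ in $C^1$, with $b$ smooth and positive.

By (7) and (a), the operator $R(z)=(E_c-z)G(z)$ is analytic in a disc around $E_a$ with radius of order $\hbar$. Apply Cauchy's formula on a circle that stays $c\hbar$ away from $E_c$. It follows that $R$ and $R'$ obey the bound in (b) on a smaller disc of the same order. The quantity to be computed is

$$\hat g=\langle F\varphi,\,R(E_a)\,P(F\varphi)\rangle. \tag{11}$$

Its meaning is plain for $\delta>0$, when

$$R(E_a)=\frac\delta\hbar\int_0^\infty e^{(E_a-v)\rho/\hbar}K_\rho\,d\rho,\qquad K_\rho=e^{-\rho(H_c-v)/\hbar}. \tag{12}$$

Thus $\hat g/\delta$ is the amplitude for one passage, summed over its duration $\rho$, which is the instanton size.

We first study long classical paths near the origin. Put $U=V_\gamma+F+F^P-v$ and $k=0.9\,\omega$. Choose a ball $B=\{|x|\le3r\}$ so small that $U''\ge k^2$ on $B$ and

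$$U(x)\ge U(q)+\nabla U(q)\cdot(x-q)\qquad\text{for }q\in B,\ x\in\mathbb R^n. \tag{13}$$

This is possible because $U$ is convex near the origin and exceeds $c|x|$ elsewhere. We take $F_0$ supported in $|x|<r/2$.

If $\ddot z=M(\tau)z$ with $M$ symmetric and $k^2\le M\le C$, then $|z|''\ge k^2|z|$. Hence $|z|$ is convex, and

$$|z(\tau)|\le|z(0)|e^{-k\tau}+|z(\rho)|e^{-k(\rho-\tau)}. \tag{14}$$

For $\rho\ge1$ the same bound holds for $\dot z$, up to a constant. This applies to solutions of $\ddot q=\nabla U(q)$ in $B$, to their differences, and to Jacobi fields.

For $x,y\in B$ there is therefore a solution $q$ from $x$ to $y$ in time $\rho$ that stays in $B$. To obtain it, minimize the action in a convex extension of $U|_B$ and use the convexity of $|q|$. By (13) it minimizes the action for $U$ among all paths. Call this action $W_\rho(x,y)$. Similarly, let $q_x$ be the solution that starts at $x$ and tends to the origin, and call its action $\Phi(x)$. At $\gamma=0$ we have $\Phi=d(0,\cdot)$. Let $J$ solve $\ddot J=U''(q)J$ with $J(0)=0$ and $\dot J(0)=1$.

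**Lemma 1.** *The limit $\ell(x)=\lim_{\tau\to\infty}e^{\omega_1\tau}q_{x,1}(\tau)$ exists. Put $\Lambda=-2\omega_1\ell(x)\ell(y)$. As $\rho\to\infty$, uniformly in $x,y\in B$ and in $\gamma$,*

$$\partial_\rho^m\left[W_\rho-\Phi(x)-\Phi(y)\right]=(-\omega_1)^me^{-\omega_1\rho}\,[\Lambda+o(1)],\qquad m=0,1,2, \tag{15}$$

$$[\det J(\rho)]^{-1/2}=e^{-\rho\,\mathrm{tr}\,\Omega/2}\,[Z+o(1)]. \tag{16}$$

*The functions $\Lambda$ and $Z>0$ are continuous in $(x,y,\gamma)$. Moreover $W_\rho\to\Phi(x)+\Phi(y)$ in $C^2$, and $\partial_\rho\nabla W_\rho=O(e^{-k\rho})$.*

*Proof.* By (14), $q(\tau)\to q_x(\tau)$ and $q(\rho-\tau)\to q_y(\tau)$, and the Jacobi fields with given boundary values converge in the same way. The field $z=\partial_\rho q$ has $z(0)=0$ and $z(\rho)=-\dot q(\rho)$, so $z=O(e^{-k(\rho-\tau)})$. Since $\nabla_xW_\rho=-\dot q(0)$ and $W_\rho$ is symmetric in $x,y$, the last two assertions follow.

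In normal coordinates put $p_j^\pm[q]=\frac12(q_j\pm\dot q_j/\omega_j)$. Then

$$\dot p_j^\pm=\pm\omega_jp_j^\pm\pm\frac{h_j}{2\omega_j},\qquad h=\nabla U(q)-\Omega^2q=O(|q|^2).$$

Integrate $p^-$ forward from $0$, and $p^+$ backward from $\rho$. Because $2k>\omega_1$, the integral $\int e^{\omega_1\tau}h_1\,d\tau$ along $q_x$ converges, which shows that $\ell$ exists and is continuous. At the midpoint $\tau=\rho/2$, dominated convergence gives

$$e^{\omega_1\rho/2}\,(p_1^-,p_1^+)[q]\to(\ell(x),\ell(y)).$$

The components $j\ge2$ are $o(e^{-\omega_1\rho/2})$ there.

The same argument applies to $z$, with source $(U''(q)-\Omega^2)z$. On the first half of the interval this source and the initial data are $O(e^{-k\rho})$. On the second half $z(\rho-\tau)\to\dot q_y(\tau)$. Hence, at the midpoint,

$$e^{\omega_1\rho/2}\,(p_1^-,p_1^+)[z]\to(0,-\omega_1\ell(y)),$$

and the other components are again negligible.

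Now use

$$\partial_\rho W_\rho=U(q)-\tfrac12\dot q^2=2\sum_j\omega_j^2p_j^+p_j^-+O(|q|^3).$$

Evaluate this expression, and its derivative in $\rho$ at fixed $\tau$, at the midpoint. The cubic terms are $O(e^{-3k\rho/2})=o(e^{-\omega_1\rho})$. This proves (15) for $m=1,2$, and integration gives $m=0$.

For (16), the symmetric matrix $L=\dot JJ^{-1}$ obeys $\dot L+L^2=U''(q)$. By Riccati comparison, $k\le L\le C$ for $\tau\ge1$. The difference $\Theta=L-\Omega$ obeys

$$\dot\Theta+L\Theta+\Theta\Omega=U''(q)-\Omega^2.$$

This equation is damped at rate at least $2k$, so $\Theta=O(e^{-k\tau}+e^{-k(\rho-\tau)})$. The same damping applies to the difference of two Riccati solutions. Thus $\Theta(\rho-\tau)$, as well as $\Theta(\tau)$, has a limit at fixed $\tau$. By dominated convergence,

$$\ln\det J(\rho)-\rho\,\mathrm{tr}\,\Omega=\ln\det J(1)-\mathrm{tr}\,\Omega+\int_1^\rho\mathrm{tr}\,\Theta\,d\tau$$

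converges uniformly. ∎

Next we make the Gaussian approximation at fixed size. In the Feynman–Kac formula write the path as $q+\sqrt\hbar\,\xi$, where $\xi$ is a Brownian bridge on $[0,\rho]$. The Cameron–Martin formula gives exactly

$$K_\rho(x,y)=\frac{e^{-W_\rho/\hbar}}{(2\pi\hbar\rho)^{n/2}}\;\mathbb E\exp\left\{-\frac1\hbar\int_0^\rho\left[U(q+\sqrt\hbar\xi)-U(q)-\sqrt\hbar\,\nabla U(q)\cdot\xi\right]d\tau\right\}. \tag{17}$$

By (13) the exponential inside the expectation is at most 1.

Let $1\le\rho\le\ln^2\hbar$. The event $\sup|\xi|>\hbar^{-1/10}$ has probability at most $C\exp(-c\hbar^{-1/5}/\rho)$. Outside this event the exponent is quadratic up to $O(\hbar^{1/5}\rho)$. By the Gelfand–Yaglom formula the Gaussian expectation equals $(\rho^n/\det J)^{1/2}\ge e^{-C\rho}$, so the event is negligible. Hence

$$K_\rho(x,y)=\frac{e^{-W_\rho/\hbar}}{(2\pi\hbar)^{n/2}\sqrt{\det J(\rho)}}\,\big(1+O(\hbar^{1/6})\big),\qquad1\le\rho\le\ln^2\hbar. \tag{18}$$

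We can now integrate over the size. Let $X\subset B$ be a small compact neighborhood of the part of $\mathcal C$ in the shell $r\le|x|\le2r$, and let $x\in X$, $y\in PX$. By (iii), $\Lambda\ge c>0$. Fix $\rho_0\ge1$ beyond which the $o(1)$ terms in (15) are smaller than $\Lambda/2$ in modulus. After shrinking $X$ and $\gamma_1$ we have

$$W_\rho\ge\Phi(x)+\Phi(y)+c\qquad(\rho\le\rho_0). \tag{19}$$

To see this, take $\gamma=0$, $x\in\mathcal C$ and $y\in P\mathcal C$. Then $W_\rho\ge d(x,y)=\Phi(x)+\Phi(y)$. By (ii), equality would require a zero-energy passage through the origin, which takes infinite time. Continuity and the bound $W_\rho\ge|x-y|^2/2\rho$ then give (19).

For small $\gamma>0$, the function $v\rho+W_\rho$ therefore has a unique minimum $D(x,y)$, attained at some $\rho_*>\rho_0+1$. By (15), as $\gamma\to0$,

$$e^{-\omega_1\rho_*}\sim\frac v{\omega\Lambda},\qquad W''_{\rho_*}\sim\omega v,\qquad D=\Phi(x)+\Phi(y)+\frac v\omega\left[1+\ln\frac{\omega\Lambda}v+o(1)\right]. \tag{20}$$

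Primes on $W$ denote $\partial_\rho$. Also $D\to\Phi(x)+\Phi(y)$ in $C^2$. Indeed, its Hessian differs from that of $W_{\rho}$ at $\rho_*$ by $(\nabla W')^{\otimes2}/W''=O(e^{-(2k-\omega_1)\rho_*})$.

A Gaussian treatment of the size integral would give the Green function

$$G_1(x,y)=\frac{e^{\rho_*\mathrm{tr}\,\Omega_a/2}}{\hbar\,(2\pi\hbar)^{n/2}\sqrt{\det J(\rho_*)}}\sqrt{\frac{2\pi\hbar}{W''_{\rho_*}}}\;e^{-D/\hbar}=\hbar^{-(n+1)/2}\,v^{\sigma-1/2}\,w\,e^{-D/\hbar}. \tag{21}$$

By (16), (20) and $v^{O(\gamma)}\to1$, the function $w(x,y,\gamma)$ defined here is positive and continuous down to $\gamma=0$. The combination $v^{\sigma+1/2}Q(\mu)$ is also continuous there. By Stirling's formula and (7),

$$c\,(\hbar+v)^{\sigma+1/2}\le v^{\sigma+1/2}|Q(\mu)|\le C\,(\hbar+v)^{\sigma+1/2}. \tag{22}$$

**Lemma 2.** *Uniformly for $x\in X$, $y\in PX$ and $\gamma\in[0,\gamma_1]$ satisfying (7), the kernel of $R(E_a)$ is*

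$$R(x,y)=v\,Q(\mu)\,G_1(x,y)\,(1+o(1)). \tag{23}$$

*Proof.* It suffices to treat sequences $(\hbar,\gamma,x,y)$ along which $\hbar\to0$ and $\mu$ has a finite or infinite limit. In both cases the sizes $\rho\le\rho_0$ make an exponentially small relative contribution, by (17), (19), (20) and (22).

Suppose first that $\mu\to\infty$. Then $\delta/v\to1$, $Q\to1$, and (12) applies. Since $\rho_*\le C|\ln\hbar|$, the bound from (17) shows that the range $\rho>\ln^2\hbar$ contributes a relative amount $O(e^{-c\mu\ln^2\hbar})$.

In the remaining range use (18), and put $u=\rho-\rho_*$. Convexity and (15) give

$$(v\rho+W_\rho-D)/\hbar\ge c\mu\min(u^2,|u|).$$

The prefactor changes by at most a factor $Ce^{C|u|}$. By (15) and (16), the ratios of the prefactor and of $W''$ to their values at $\rho_*$ tend to 1 as $u\to0$, uniformly in $\gamma$. Laplace's method therefore gives (23).

Suppose now that $\mu$ has a finite limit, so that $\gamma=O(\hbar)$. The integral (12) need not converge. Put

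$$\nu=\frac\delta{\hbar\omega}=\mu+\sigma+O(\hbar),\qquad\rho_1=\frac1\omega\ln\frac\Lambda\hbar,\qquad N=\frac{Z\,e^{-[\Phi(x)+\Phi(y)]/\hbar}}{(2\pi\hbar)^{n/2}},$$

and let $f(u)=N^{-1}e^{(E_c-v)\rho/\hbar}K_\rho(x,y)$ at $\rho=\rho_1+u/\omega$. By Lemma 1 and (18),

$$f(u)\to\exp(-e^{-u})\quad\text{for each }u, \tag{24}$$

and $f(u)\le C\exp(-e^{-u}/4)$ for $\rho_0\le\rho\le\rho_1$.

For $u\ge0$, expand $K_\rho$ in eigenfunctions of $H_c$. This gives $f(u)=\int e^{-\theta u}\,dm(\theta)$, where $m$ is a signed measure carried by the excitation energies of $H_c$ in units of $\hbar\omega$. By the Cauchy–Schwarz inequality, its total variation is at most

$$N^{-1}e^{(E_c-v)\rho_1/\hbar}\sqrt{K_{\rho_1}(x,x)K_{\rho_1}(y,y)}\le C. \tag{25}$$

The last step uses (16), (18) and $W_{\rho_1}(x,x)=2\Phi(x)+O(\hbar)$.

The exponentials $e^{-\theta u}$ with $u>0$ span a dense subspace of $C_0[0,\infty)$. So (24) and (25) imply that $m$ converges, on every function in $C_0[0,\infty)$, to the measure with masses $(-1)^p/p!$ at the integers $p\ge0$.

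For either sign of $\delta$ we have the identity

$$R(E_a)=\frac\delta\hbar\int_0^{\rho_1}e^{-\rho(H_c-E_a)/\hbar}d\rho+R(E_a)\,e^{-\rho_1(H_c-E_a)/\hbar}.$$

In terms of kernels it reads

$$R(x,y)=N\left(\frac\hbar\Lambda\right)^{\nu}\left[\nu\int_{-\omega\rho_1}^0e^{-\nu u}f(u)\,du+\int\frac\nu{\theta+\nu}\,dm(\theta)\right], \tag{26}$$

where $\nu/(\theta+\nu)$ means 1 at $\theta=0$. By (a) and (7), the rest of the support of $m$ satisfies $\theta\ge1/2$ and $|\theta+\nu|\ge\kappa/2$. On the support, the last integrand is therefore uniformly close to a fixed function in $C_0[0,\infty)$. Up to $o(1)$, the bracket in (26) is

$$\nu\int_1^\infty \zeta^{\nu-1}e^{-\zeta}d\zeta+1+\sum_{p\ge1}\frac{(-1)^p\,\nu}{p!\,(p+\nu)}=\Gamma(\nu+1).$$

Thus $R(x,y)\sim N(\hbar/\Lambda)^{\mu+\sigma}\,\Gamma(\mu+\sigma+1)$. On the other hand, (16), (20) and (21) give

$$v\,G_1\sim N\left(\frac\hbar\Lambda\right)^{\mu+\sigma}\sqrt{2\pi}\;\mu^{\mu+\sigma+1/2}e^{-\mu}.$$

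Multiplying this by $Q(\mu)$ proves (23), including its limiting form at $\gamma=0$. ∎

The next step attaches the outer wells.

**Lemma 3.** *Uniformly in $\gamma$, $\hat g=v\,Q(\mu)\,\tilde A(\gamma)\,\hbar^{1/2}e^{-S(\gamma)/\hbar}(1+o(1))$. Here $\tilde A$ is independent of $\hbar$, and $v^{1/2-\sigma}\tilde A$ is positive and continuous on $[0,\gamma_1]$.*

*Proof.* Let $\chi$ be a smooth nondecreasing function of $|x|$, equal to 0 for $|x|\le r$ and to 1 for $|x|\ge2r$. Then

$$F\varphi=(H_c-E_a)\chi\varphi+j,\qquad j=\hbar^2\nabla\chi\cdot\nabla\varphi+\tfrac12\hbar^2\varphi\nabla^2\chi.$$

Inserting this twice in (11) gives

$$\hat g=\delta\langle\chi\varphi,P(F\varphi)\rangle+\delta\langle j,P(\chi\varphi)\rangle+\langle j,R(E_a)Pj\rangle. \tag{27}$$

The bump $F_0$ lengthens the unique shortest path, so $d_a(x)+d_a(Px)\ge2s+c$ everywhere. By (b), the first two terms of (27) are $O(e^{-(2s+c)/\hbar})$, with a smaller $c$.

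The same bound holds for the part of the last term with $(x,y)\notin X\times PX$. Indeed, at $\gamma=0$ the sum $d_a(x)+d(x,y)+d_a(Py)$ equals $2s$ only for $x\in\mathcal C$ and $y\in P\mathcal C$. One then applies (b) on a finite partition of the shell into small pieces. Since $S(\gamma)\to2s$, these terms are negligible for small $\gamma_1$, by (22).

On $X\times PX$ we use (23) and, from (c),

$$j=\hbar^{1-n/4}e^{-d_a/\hbar}\left[-b\,\nabla\chi\cdot\nabla d_a+O(\hbar)\right].$$

Because $|q_x|$ is convex and tends to zero, $\mathcal C$ crosses each sphere of the shell once, transversally and inward. The leading coefficient of $j$ is thus a positive multiple of $\chi'$ near $\mathcal C$.

Fix the radii $|x|$ and $|y|$. The phase is

$$\Psi=d_a(x)+D(x,y)+d_a(Py).$$

As $\gamma\to0$ it converges in $C^2$ to $[d(a,x)+d(x,0)]+[d(0,y)+d(y,Pa)]$. By (ii), it has a unique and uniformly nondegenerate minimum on this pair of spheres.

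The minimum value is $S(\gamma)$ for every pair of radii. First, $\Psi\ge S$, because its three terms are at least the $V_\gamma$-distances from $a$ to $x$, from $x$ to $y$, and from $y$ to $Pa$. Conversely, a shortest path for $V_\gamma$ lies near $\mathcal C\cup P\mathcal C$. Cut it at its first crossing of the first sphere and its last crossing of the second. Each piece avoids the bumps that enter the corresponding term of $\Psi$, so $\Psi\le S$ at these two points.

Laplace's method in the $2(n-1)$ angles applies uniformly, since $\Psi$ depends continuously on $\gamma$ and the radii in $C^2$. Integration over the radii then gives the stated form. The power of $\hbar$ is $(2-\frac n2)-\frac{n+1}2+(n-1)=\frac12$. ∎

*Proof of the Theorem.* Take the supports of the bumps within distance $s/100$ of their centers. By Lemma 3 and (22), $\eta^{2.1}\le|\hat g|\le\eta^{1.9}$. By (b),

$$\|(H-E_a)\varphi\|+\|(H-E_c)\varphi_c\|+|\langle\varphi,\varphi_c\rangle|=O(\eta^{0.9}),\qquad\langle\varphi,P\varphi\rangle=O(\eta^{1.8}). \tag{28}$$

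Between the supports of $F$ and $F^P$, the operators $R$ and $R'$ have norm $O(\eta^{1.9})$. Put $u_{e,o}=(\varphi\pm P\varphi)/\sqrt2$. By (a) and (7), the approximate eigenfunctions $u_e$, $u_o$ and $\varphi_c$ account for all levels of $H$ within $c\hbar$ of $E_a$. We first prove the assertions with $\hat g$ in place of $g$.

Suppose $|\delta|\ge\eta^{1/2}$. Then (28) gives eigenfunctions $\psi_{e,o}=u_{e,o}+O(\eta^{0.4})$, with energies $E_{e,o}=E_a+O(\eta^{0.9})$. They satisfy

$$\psi_e=G(E_e)(1+P)F\psi_e,\qquad\psi_o=G(E_o)(1-P)F\psi_o.$$

Compute $\langle\psi_o,F\psi_e\rangle$ from each equation and subtract. The resolvent identity gives the exact relation

$$(E_o-E_e)\,\langle\psi_o,G(E_e)F\psi_e\rangle=2\,\langle F\psi_o,G(E_e)P(F\psi_e)\rangle. \tag{29}$$

Since $\varphi_c$ is even, $G$ has norm $O(1/\hbar)$ on odd functions. The inner product on the left is therefore

$$\langle\psi_o,G(E_o)F\psi_o\rangle+o(1)=\tfrac12+o(1).$$

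The right side of (29) is $[\hat g+O(\eta^{2.3})]/(E_c-E_e)$. Hence $E_e-E_o\sim-2\hat g/\delta$. Because $|\hat g|\ll\delta^2$, this is asymptotically the root (2) of smaller modulus.

The function $\varphi_c$ supplies a second even level $E_c+O(\eta^{0.9})=E_o+\delta(1+o(1))$, which gives the other root. The coefficients in (3) follow from $\varphi=(\psi_e+\psi_o)/\sqrt2+O(\eta^{0.4})$.

Suppose instead $|\delta|<\eta^{1/2}$, and put $t=\langle\varphi_c,F\varphi\rangle$. Since $R(E_c)$ is the projection on $\varphi_c$, the bound on $R'$ gives $\hat g=t^2+O(\eta^{2.4})$. By (b),

$$\langle u_{e,o},(H-E_a)u_{e,o}\rangle=O(\eta^{1.8}),\qquad\langle\varphi_c,(H-E_a)\varphi_c\rangle=\delta+O(\eta^{1.8}),$$

$$\langle u_e,(H-E_a)\varphi_c\rangle=\langle u_e,(\delta-F-F^P)\varphi_c\rangle=-\sqrt2\,t+O(\eta^{1.4}).$$

Project the three functions on the spectral subspace of the three nearby levels. By (28) and the gap $c\hbar$, this changes their inner products and matrix elements by $O(\eta^{1.8}/\hbar^2)$. Then orthonormalize, starting from $u_e$. We obtain $E_o=E_a+O(\eta^{1.7})$, and the even block of $H-E_o$ becomes

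$$\begin{pmatrix}0&-\sqrt2\,t'\\-\sqrt2\,t'&\delta\end{pmatrix}+O(\eta^{1.7}),\qquad t'^2=\hat g\,(1+o(1)).$$

The eigenvalues of the displayed matrix have opposite signs, and both have modulus at least $c\eta^{1.6}$. The error is therefore negligible for the eigenvalues and for the eigenvectors. This gives (10) and the coefficients in (3).

Finally, hold $\gamma>0$ fixed and let $\hbar\to0$. Then $Q\to1$ and $\delta\to v$, so half the splitting is asymptotic to $\tilde A\hbar^{1/2}e^{-S/\hbar}$. Thus $\tilde A=A$, and Lemma 3 becomes $\hat g=g(1+o(1))$. ∎

Let us return to the potential (1). Here $\omega=\sqrt{2\alpha}\,\beta^2$, $v=\omega^2\gamma/2$, $\mu=\omega\gamma/2\hbar$ and $\sigma=-1/2$. Equations (4) and (9) give

$$g=\frac{\sqrt\hbar}{\sqrt2\,\pi}\,\omega^2\omega_a^{3/2}\,\beta(\beta^2+\gamma)\,\Gamma\!\left(\mu+\tfrac12\right)\mu^{-\mu}\,e^{\mu-S/\hbar}, \tag{30}$$

which is finite at $\gamma=0$. Let $2\Delta E$ be the odd level minus its even partner. If $\mu$ stays away from $1/2$, then

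$$\frac{\Delta E}{\Delta_1}\sim\frac\mu{\mu-\frac12}\,Q(\mu),\qquad Q(\mu)=\frac{\Gamma(\mu+\frac12)\,e^\mu}{\sqrt{2\pi}\,\mu^\mu}. \tag{31}$$

The factor $1/\gamma$ found in Ref. [8] is thus an energy denominator. The dilute gas uses the classical detuning $v$ where the quantum detuning $\delta$ belongs, and it omits $Q$.

For $\mu<1/2$ the ratio (31) is not positive. For $\mu>1/2$ it exceeds 1, because Stirling's series gives $\ln Q>-1/(24\mu)$, while $\ln[\mu/(\mu-\frac12)]>1/(2\mu)$. As $\mu\to1/2$, Eq. (10) shows that $|\Delta E|/\Delta_1\to\infty$. Therefore *the dilute gas splitting is asymptotically correct if and only if $\omega\gamma/\hbar\to\infty$.*

The resonance $\delta=0$ lies at $\gamma=\hbar/\omega+O(\hbar^2)$. All three terms of (3) have comparable weight in the exponentially narrow window $|\delta|\lesssim\sqrt g$. Below this window the ground state lies in the central well, and the integral (12) over the instanton size diverges at large sizes. Lemma 2 proves that analytic continuation of the Gamma function nevertheless gives the right answer. At infinite size, $\gamma=0$, the outer doublet is split by

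$$E_{\rm even}-E_{\rm odd}\sim\frac{8\,\omega^{5/2}\beta^3}{\sqrt{\pi\hbar}}\,e^{-\omega\beta^2/2\hbar}. \tag{32}$$

The inverted order and the exponent agree with Ref. [10]. That paper mentions raising the middle well as one way to define the tunneling configuration at $\gamma=0$, and leaves the relation between such limiting procedures for later study. Equation (31) settles what this procedure requires: one must replace $v$ by $\delta$ in the denominator and multiply by $Q(0)=1/\sqrt2$.

One question remains. In the models treated here the two halves of the instanton repel each other, since $\Lambda>0$. In a scale invariant theory the classical action does not depend on the size at all. Does analytic continuation of the divergent size integral still give the true splitting in that case? The estimates (18) and (25) do not depend on the repulsion, so they offer a starting point in quantum mechanical models with a continuous family of instantons.
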